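\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{defin}[teo]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bF}{\overline{\mathcal{F}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\sH}{\mathsf{H}}
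\newcommand{\bi}{\mathbf{i}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Intersections of opposite real Bruhat cells]{Stable Homology of the
Intersection of Two Opposite Real Bruhat Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the intersection of two opposite open Bruhat cells in the manifold
of complete flags of $\R^n$. By a theorem of Shapiro, Shapiro and Vainshtein,
$X$ has $3\cdot 2^{n-1}$ connected components when $n\geq 6$. We compute the
integral homology of every component in all degrees up to $n/12-2$. In this
range the homology of $X$ is free and vanishes in odd degrees, and its rank in
degree $2j$ is $3\cdot 2^{n-1}$ times the number of partitions of $j$ into
distinct parts. All but an exponentially small proportion of the
noncontractible components have, in the same range, the homology of the loop
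space of $\mathrm{Spin}(n)$. The proof uses the cubes that parametrize Schubert
cells as convolution kernels on the spin group.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\F$ be the manifold of complete flags of $\R^n$ and let $X\subset\F$ be
the intersection of two opposite open Bruhat cells. Its points are the flags
transverse to both members of a fixed transverse pair. In coordinates,
\[
X=\{L\in U:\ \mu_1(L)\cdots\mu_{n-1}(L)\neq 0\},
\]
where $U$ is the group of real lower unitriangular matrices and $\mu_j$ is the
$j\times j$ minor in the lower left corner. Shapiro--Shapiro--Vainshtein
\cite{SSV97}, \cite{SSV98} proved that $X$ has $3\cdot 2^{n-1}$ connected
components for $n\geq 6$. The topology of these components has remained an
open problem.

Here we determine their stable homology. In degrees $h\leq n/12-2$ the groups
$H_h(X;\Z)$ are free, and their ranks are the coefficients of
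\[
3\cdot 2^{n-1}\prod_{i\geq 1}(1+t^{2i})
=3\cdot 2^{n-1}\left(1+t^2+t^4+2t^6+2t^8+3t^{10}+\cdots\right).
\]
We also find how this homology is distributed among the components (Theorem
\ref{main} and Corollary \ref{open}). In particular, if $\mu_j\mu_{n-j}<0$ on a
component for some $j$, then a natural map from that component to the loop
space $\Omega\,\mathrm{Spin}(n)$ is a homology isomorphism in these degrees. We
do not determine the homology above this range, nor the fundamental groups.

The starting point is the work of Rabelo--San Martin \cite{RSM}. They
parametrize a Schubert cell by a cube $[0,\pi]^\ell$, multiplying rotations
along a reduced word, and obtain the cellular boundary operator by comparing
the faces $t_j=0$ and $t_j=\pi$. We lift these cubes to $K=\mathrm{Spin}(n)$ and
let them act by convolution on sheaves over $K$. The homology of $X$ appears in
the stalks obtained by convolving an open cell with a long cube.

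Convolution fixes the constant sheaf. It also permutes a finite collection of
sheaves, which we call thin, that are attached to just one face in each pair of
opposite faces. We show that in low degrees nothing else survives a long
convolution. The constant sheaf accounts for $2^n$ copies of the homology of
$\Omega K$. The extensions between thin sheaves are computed by one half of the
boundary operator of \cite{RSM}, and this accounts for $2^{n-1}$ further copies.

Earlier work on the real intersections deals mainly with connected components
and Euler characteristics. Besides the papers quoted above, see Rietsch
\cite{Rie}, Shapiro--Shapiro--Vainshtein--Zelevinsky \cite{SSVZ} and Zelevinsky
\cite{Zel}. The count of components is an input to our proof. The problem of
the homotopy type was taken up by Alves--Saldanha \cite{AS}, from whom we borrow
the splitting of $X$ by means of the spin group and the word ``thin''. They
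construct a CW model, and prove that all components are contractible for
$n\leq 5$ and that at least one is not for $n\geq 6$. We know of no previous
computation of a homology group of $X$ in a fixed positive degree for large $n$.

A similar division into a loop space and additional classes occurs for spaces
of locally convex curves, see Goulart--Saldanha \cite{GS} and
Alves--Goulart--Saldanha \cite{AGS}. The reduction to parity alternating
permutations in Subsection \ref{subext} follows a matching used in \cite{GS}.
Lemma \ref{cells} is a sheaf version of the recursion of Deodhar \cite{Deo}.
The plan of passing from connected components to all low degree homology comes
from the work of Ellenberg--Venkatesh--Westerland \cite{EVW} on Hurwitz spaces.

Section \ref{seccubes} introduces the convolution functors. In Section
\ref{secthin} we construct the thin sheaves and compute their extensions. The
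homology of the intersections is obtained in Section \ref{sechom}.

\subsection*{Notation}

Let $n\geq 3$ and let $G=KAN$ be the connected double cover of
$\mathrm{Sl}(n,\R)$, with $K=\mathrm{Spin}(n)$, $A$ positive diagonal and $N$
upper unitriangular. We regard $U$ as a subgroup of $G$, and let $G$ act on
$K=G/AN$. Let $M\subset K$ be the preimage of the diagonal matrices of
$\mathrm{SO}(n)$. It has order $2^n$ and $\F=K/M$, with origin $b_0$. The kernel
of $K\to\mathrm{SO}(n)$ is written $\{\pm1\}$.

The orbit $O=U\cdot 1\subset K$ is a copy of $U$. It is the identity component
of the set where the leading principal minors are positive, so $O^{-1}=O$. The
preimage in $K$ of the opposite open cell $U\cdot b_0$ is the disjoint union of
the sets $Oz$, $z\in M$.

The simple reflections of $S_n$ are $r_1,\dots,r_{n-1}$ and its longest element
is $w_0$. Put
\[
\psi_i(t)=\exp t(E_{i+1,i}-E_{i,i+1})\in K,\qquad m_i=\psi_i(\pi)\in M,
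\]
so that $m_i^2=-1$. A word $\bi=(i_1,\dots,i_\ell)$ defines the map
\[
\Phi_\bi:[0,\pi]^\ell\to K,\qquad
\Phi_\bi(\bt)=\psi_{i_1}(t_1)\cdots\psi_{i_\ell}(t_\ell).
\]
If $\bi$ is a reduced word of $w$, then $\dot w=\Phi_\bi(\pi/2,\dots,\pi/2)$
depends only on $w$. A \emph{cell} of $K$ is an $N$-orbit. The cells are the
sets $C_wz$, where $C_w=N\cdot\dot w$ and $z\in M$. We call $w$ the \emph{type}
of $C_wz$. This cell projects homeomorphically onto the Bruhat cell
$N\cdot wb_0$. Note that $C_{w_0}=\dot w_0O$.

Let $\Sigma$ be the group of diagonal matrices with entries $\pm1$, modulo
$\pm I$. For $\ep\in\Sigma$ put $\alpha_i(\ep)=\ep_i\ep_{i+1}$. Conjugation by
$\ep$ lifts to an automorphism of $G$, which takes $\psi_i(t)$ to
$\psi_i(\alpha_i(\ep)t)$. We write $\ep^0=\mathrm{diag}(1,-1,1,\dots)$.

We use three known results. The first collects what we need from
\cite[Sections 1 and 2]{RSM}.

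\begin{prop}\label{rsm}
Let $\bi$ be a reduced word of $w$.
\begin{enumerate}
\item $\Phi_\bi$ maps the open cube homeomorphically onto $C_w$.
\item Suppose that deleting the $j$-th letter leaves a reduced word of $w'$. We
write $w'\lessdot w$, and $w=(a\,b)w'$ with $a<b$. The part of the cube lying
over $N\cdot w'b_0$ consists of the open faces $t_j=0$ and $t_j=\pi$, each of
which is mapped homeomorphically. Thus $N\cdot wb_0$ approaches $N\cdot w'b_0$
from two \emph{sides}. Each side contains one half of the curve
$\exp(tE_{b,a})w'b_0$, $t\neq0$.
\item Orient the cells, and let $[w:w']=\pm1$ be the degree of the face $t_j=0$.
If $w=w'(a'\,b')$, the coefficient of $w'$ in the cellular boundary of $w$ in
$\F$ is $[w:w'](1+(-1)^{b'-a'})$.
\end{enumerate}
\end{prop}

By looking at the centers of the faces we see that, in $K$, the face $t_j=0$
goes onto $C_{w'}$. The face $t_j=\pi$ goes onto $C_{w'}z$ with $z$ conjugate to
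$m_{i_j}$, which is a different cell.

\begin{prop}[Lusztig \cite{Lus}]\label{lus}
Let $y_i(t)=\exp(tE_{i+1,i})$. For a reduced word $\bi$ of $w$, the set
$U_w=\{y_{i_1}(t_1)\cdots y_{i_\ell}(t_\ell):t_j>0\}$ depends only on $w$ and is
homeomorphic to $\R^\ell$. The set $U_{w_0}$ is open in $U$, and its closure is
the disjoint union of all the $U_w$.
\end{prop}

We view $U_w$ inside $O$. For $t>0$ we have $y_i(t)\in C_{r_i}AN$, and $AN$
preserves $C_{r_i}$. Hence $U_w\subset C_w$.

\begin{prop}[\cite{SSVZ}, \cite{Zel}]\label{ssvz}
Let $\bi$ be a reduced word of $w$ in which all letters occur. Form a graph whose
vertices are the pairs of consecutive occurrences of a letter. Join two pairs if
they share a position, or if their letters differ by one and their positions
interlace. If this graph is connected and has an induced subgraph of type $E_6$,
then $N\cdot wb_0\cap U\cdot b_0$ has $3\cdot2^{n-1}$ connected components.
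\end{prop}

\noindent\textbf{Example:} Let $\bc=(1,3,5,\dots,2,4,6,\dots)$. It is well known
that the first $n(n-1)/2$ letters of $\bc\bc\bc\cdots$ form a reduced word of
$w_0$. In particular $\bc^5$ is reduced for $n\geq10$. Let $(i,a)$ be the pair
formed by the $a$-th and $(a+1)$-th occurrences of $i$ in $\bc^5$. The edges
join $(i,a)$ to $(i,a+1)$ and, for even $i$, to $(i\pm1,a)$ and $(i\pm1,a+1)$.
The graph is connected. The chain $(1,1),(2,1),(3,2),(4,1),(5,1)$ and the vertex
$(3,3)$ induce an $E_6$. So Proposition \ref{ssvz} applies to $\bc^5$.

\section{Cubes in the spin group}\label{seccubes}

In this section we express the homology of the intersections through
convolution functors, and estimate the effect of these functors on a cell.

\subsection{The spaces attached to a word}

For a word $\bi$ of length $\ell$, not necessarily reduced, define
\[
X_{\bi,z}=\{\bt\in(0,\pi)^\ell:\Phi_\bi(\bt)\in Oz\},\qquad
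X_\bi=\coprod_{z\in M}X_{\bi,z}.
\]
If $\bi$ is a reduced word of $w$, Proposition \ref{rsm} identifies $X_\bi$ with
$N\cdot wb_0\cap U\cdot b_0$. For $w=w_0$ this is $X$. Consider the submersion
\[
f_\bi:C_{w_0}\times(0,\pi)^\ell\to K,\qquad f_\bi(g,\bt)=g\,\Phi_\bi(\bt).
\]
Since $C_{w_0}=\dot w_0O$ and $O^{-1}=O$, its fiber over $\dot w_0z$ is
$X_{\bi,z}$. The domain of $f_\bi$ is contractible. Hence the inclusion of the
fiber in the homotopy fiber is a map
\[
\sigma_z:X_{\bi,z}\to\Omega K .
\]

\subsection{Convolution with a cube}

Fix a finite prime field $k$. All sheaves are sheaves of $k$-vector spaces, and
we use the standard operations on them (see \cite{KS}). For a locally closed set
$Z$, the constant sheaf on $Z$ extended by zero is denoted by $k_Z$. Let $\D$ be
the full subcategory of the bounded derived category of $K$ whose objects have
cohomology sheaves that are constant of finite rank on each cell. The right
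translate of $\cQ$ by $z\in M$ is written $\cQ z$.

The group $\R$ acts on $K$ by $a_i(g,t)=g\psi_i(t)$. For a complex $\mathcal B$
on $\R$ put $\cQ*_i\mathcal B=Ra_{i!}(\cQ\boxtimes\mathcal B)$. This operation
is associative with respect to convolution on $\R$. Define
\[
T_i\cQ=\cQ*_ik_{(0,\pi)}[1],\qquad T_\bi=T_{i_\ell}\cdots T_{i_1},\qquad T=T_\bc .
\]
A half-open interval has no cohomology with compact supports. Therefore on $\R$
we have
\begin{equation}\label{conv}
\begin{gathered}
k_{(0,\pi)}[1]*k_{[-\pi,0]}\cong k_{\{0\}},\qquad
k_{(0,\pi)}[1]*k_{(0,\pi)}\cong k_{(0,2\pi)},\\
k_{[0,\pi)}*k_{(0,\pi]}=0.
\end{gathered}
\end{equation}
By the first formula, $T_i$ is an autoequivalence of the bounded derived
category of $K$. Also $T_ik_K\cong k_K$.

\begin{lema}\label{cells}
Let $C$ be a cell of type $w$.
\begin{enumerate}
\item If $wr_i>w$, then $T_ik_C\cong k_{C'}[1]$ for a cell $C'$ of type $wr_i$.
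\item If $wr_i<w$, then $T_ik_C$ is a sheaf, and there is an exact sequence
\[
0\to k_C\oplus k_{Cm_i}\to T_ik_C\to k_{C'}\to0
\]
with $C'$ a cell of type $wr_i$.
\end{enumerate}
In particular $T_i$ preserves $\D$.
\end{lema}

\begin{proof}
Suppose that $wr_i>w$. Then $a_i$ maps $C\times(0,\pi)$ homeomorphically onto a
cell of type $wr_i$. For $C=C_w$ this follows from Proposition \ref{rsm}. The
other cells of type $w$ are the left translates of $C_w$ by $M$, so it holds for
them too. This proves (1). In case (2) we can therefore write
$k_C=k_{C''}*_ik_{(0,\pi)}$ with $C''$ of type $wr_i$. By (\ref{conv}),
$T_ik_C\cong k_{C''}*_ik_{(0,2\pi)}$. Cutting $(0,2\pi)$ at $\pi$ gives the exact
sequence, with $C'=C''m_i$.
\end{proof}

We collect the stalks over the open cells in the functors
\[
\sH_h(\cQ)=\bigoplus_{z\in M}H^{-h}(\cQ_{\dot w_0z}).
\]
By definition $T_\bi k_{C_{w_0}}=Rf_{\bi!}k[\ell]$. Since $X_{\bi,z}$ is open in
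$\R^\ell$, base change and Poincar\'e duality give
\begin{equation}\label{stalk}
H^{-h}\big((T_\bi k_{C_{w_0}})_{\dot w_0z}\big)=H_h(X_{\bi,z};k),\qquad
\sH_h(T_\bi k_{C_{w_0}})=H_h(X_\bi;k).
\end{equation}

\subsection{Weights}

An object $\cQ\in\D$ is an iterated extension of objects $k_C[h]$, where $(C,h)$
runs through the pairs with $H^{-h}(\cQ)|_C\neq0$. We call these objects the
\emph{pieces} of $\cQ$. The \emph{weight} of $k_C[h]$ is $2h+\codim C$. Let
$\D_r$ consist of the objects all of whose pieces have weight at least $r$.

\begin{lema}\label{weights}
Let $\cQ\in\D_r$. Then $T_i\cQ\in\D_r$ for all $i$. The pieces of weight $r$ of
$T\cQ$ lie on open cells. If $r$ is odd, or if $r=2h$ and $\sH_h(\cQ)=0$, then
$T\cQ\in\D_{r+1}$.
\end{lema}

\begin{proof}
Let $C$ have type $w$. By Lemma \ref{cells}, passing from $k_C[h]$ to a piece of
$T_ik_C[h]$ either raises the weight by one, or keeps both the weight and the
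type. The second case requires $wr_i<w$. This proves the first statement. All
letters occur in $\bc$, so a piece can keep its weight under $T$ only if
$w=w_0$. The other statements follow, because pieces on open cells have even
weight.
\end{proof}

\section{Thin sheaves}\label{secthin}

We now construct the sheaves that are permuted by the functors $T_i$, and compute
their extensions by means of the faces of the cubes.

\subsection{Construction}

Let $\jmath:C_{w_0}\to K$ be the inclusion. By Proposition \ref{lus}, $U_{w_0}$
is open and closed in $O\cap C_{w_0}$. Its characteristic function is a section
$\chi$ of $\jmath_*k$ over $O$, with support $\bigcup_wU_w$. Let
$\cF_1\subset\jmath_*k$ be the subsheaf generated by the translates $u\chi$,
$u\in N$. It is $N$-equivariant, hence constant on each cell.

\begin{lema}\label{thinlocal}
On each cell $C_w$ the sheaf $\cF_1$ has rank one, with a canonical generator. It
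vanishes on all other cells. If $w'\lessdot w$, the generators form a continuous
section over $C_{w'}\cup C_w$.
\end{lema}

\begin{proof}
The germ $(u\chi)_g$ is defined and nonzero exactly when $u^{-1}g$ lies in some
$U_w$. This forces $g\in C_w$. For such $g$, the set
$\{u\in N:u^{-1}g\in U_w\}$ is nonempty and connected, because $U_w$ and the
stabilizers in $N$ are connected. The germ is a locally constant function of
$u$, since $\chi$ is a locally constant function and $N$ preserves $C_{w_0}$. So
there is just one nonzero germ of this form at $g$. We take it as the generator.

By Proposition \ref{rsm} and the comment after it, $C_{w'}\cup C_w$ is
homeomorphic to an open cube together with one open face. Take a small half-ball
in it, centered at a point of $U_{w'}$. The interior of the half-ball is
connected, and it meets $U_w$ because $U_{w'}\subset\overline{U_w}$. Hence $\chi$
equals the generator at all points of the half-ball. Now translate by $N$.
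\end{proof}

\begin{defin}
For $\ep\in\Sigma$ let $\cF_\ep$ be the image of $\cF_1$ under conjugation by
$\ep$. The sheaves $\cF_\ep z$, $z\in M$, are the \emph{thin sheaves} of the
\emph{family} $\ep$. The \emph{label} of $\cF_\ep z$ is $\ep^0\ep z\in\Sigma$. A
sheaf is \emph{basic} if it is thin or equal to $k_K$. We regard $k_K$ as a
family by itself.
\end{defin}

Let $wr_i>w$ and $g\in C_w$. By Lemma \ref{thinlocal}, $\cF_1$ restricts on the
circle $g\psi_i(\R)$ to the constant sheaf of the arc $g\psi_i([0,\pi))$.
Conjugating and translating, we get the following description of a thin sheaf
with label $\lambda$. Its restriction to an orbit of $\psi_i$ is either zero or
the constant sheaf of a half-open arc. The arc has the form $g\psi_i([0,\pi))$ if
$\alpha_i(\lambda)=-1$, and $g\psi_i((0,\pi])$ if $\alpha_i(\lambda)=1$.

\begin{lema}\label{permute}
Let $\cF$ be thin with label $\lambda$. Then $T_i\cF\cong\cF m_i$ if
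$\alpha_i(\lambda)=-1$, and $T_i\cF\cong\cF$ otherwise. In both cases $T_i\cF$
has label $r_i\lambda r_i$. Moreover, on a given open cell exactly one sheaf of
each family is nonzero, and the $2^{n-1}$ thin ones among these have distinct
labels.
\end{lema}

\begin{proof}
If $\alpha_i(\lambda)=-1$, then $\cF*_ik_{(0,\pi]}=0$ by (\ref{conv}). The exact
sequence $0\to k_{(0,\pi)}\to k_{(0,\pi]}\to k_{\{\pi\}}\to0$ gives
$T_i\cF\cong\cF m_i$. Here $\lambda m_i=r_i\lambda r_i$, because
$\lambda_i=-\lambda_{i+1}$. In the other case use $[0,\pi)$ instead.

The sheaf $\cF_\ep z$ is nonzero on $C_{w_0}$ exactly when
$\ep\dot w_0\ep^{-1}z=\dot w_0$. This determines $z$, and the label is then
$\ep^0w_0\ep w_0$. The other open cells are right translates of $C_{w_0}$.
\end{proof}

Thus every $T_\bi$ permutes the basic sheaves.

\begin{lema}\label{homweight}
If $\cQ\in\D_r$, $\cG$ is basic and $2h<r$, then $\Hom(\cQ,\cG[h])=0$.
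\end{lema}

\begin{proof}
We may take $\cQ=k_C[h']$. Put $c=\codim C$. By Lemma \ref{cells} there is a word
with $T_\bi k_C=k_{C'}[c]$ and $C'$ open. The group in question is then
$H^{h-h'-c}(C',T_\bi\cG)$. It vanishes unless $h=h'+c$, and in that case
$2h\geq2h'+c\geq r$.
\end{proof}

\subsection{Extensions and the boundary operator}\label{subext}

A bar denotes direct image under the covering $K\to\F$. Thus
\begin{equation}\label{grading}
\Ext^*_\F(\overline\cQ,\bF)=\bigoplus_{z\in M}\Ext^*_K(\cQ,\cF z).
\end{equation}
The supports of $\chi$ and of its conjugate by $\ep^0$ meet only at $1$, as one
sees from the signs of the entries just below the diagonal. The tensor product of
these two sections is therefore a global section $e$ of
$\cF_1\otimes\cF_{\ep^0}$, supported at $1$. We use the same letter for the
corresponding section of $\bF_1\otimes\bF_{\ep^0}$.

\begin{lema}\label{duality}
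Let $\cQ$ be a bounded complex on $\F$, constructible for the Bruhat cells. The
map $u\mapsto(1\otimes u)(e)$ is an isomorphism
\[
\Ext^*_\F(\bF_{\ep^0},\cQ)\to H^*(\F,\bF_1\otimes\cQ).
\]
\end{lema}

\begin{proof}
It suffices to take for $\cQ$ the constant sheaf of the closure of a Bruhat cell
$N\cdot wb_0$. For $w=1$ the statement is clear. Otherwise choose $i$ with
$wr_i<w$, and let $\pi_i$ be the circle bundle that forgets the $i$-dimensional
subspace of a flag. Then $\cQ=\pi_i^*\cQ'$ for some $\cQ'$. On each fiber,
$\bF_\ep$ is the direct image of the constant sheaf of a half-open arc. Hence
$R\pi_{i*}(\bF_\ep\otimes\cL)=0$ for every $\ep$ and every local system $\cL$.
The right side vanishes by the projection formula. The left side vanishes by
adjunction, since $\pi_i^*$ and $\pi_i^!$ differ by a shift and an orientation
sheaf.
\end{proof}

We compute the right side for $\cQ=\bF_\ep$ with cellular cochains. There is one
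generator for each $w\in S_n$, in degree $\ell(w)$. For $w'\lessdot w$ the
coefficient of the coboundary is a sum over the two sides. Each side contributes
its degree times the generization map of the sheaf along it.

By Lemma \ref{thinlocal}, the generization map of $\bF_1$ is $1$ on the side
$t_j=0$ and is $0$ on the side $t_j=\pi$. Let $w=(a\,b)w'$. The matrix $\ep$
takes $\exp(tE_{b,a})w'b_0$ to $\exp(\ep_a\ep_btE_{b,a})w'b_0$, so it exchanges
the sides exactly when $\ep_a\neq\ep_b$. We conclude that
$H^*(\F,\bF_1\otimes\bF_\ep)$ is the cohomology of the complex $A_n(\ep)$ with
basis $S_n$ and coefficients
\begin{equation}\label{coef}
[w:w']\quad\text{if }\ep_a=\ep_b,\qquad 0\quad\text{if }\ep_a\neq\ep_b .
\end{equation}

\begin{lema}\label{orth}
All $\Ext$ groups between basic sheaves of different families vanish.
\end{lema}

\begin{proof}
A thin sheaf $\cF$ has no cohomology on the orbits of $\psi_1$, so
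$\Ext^*(k_K,\cF)=H^*(K,\cF)=0$. By duality $\Ext^*(\cF,k_K)=0$.

For two thin sheaves we may conjugate so that the first family is $\ep^0$. We
must then show that $A_n(\ep)$ is acyclic for $\ep\neq\ep^0$. Choose $i$ with
$\ep_i=\ep_{i+1}$. The map $w\mapsto\min(w,r_iw)$ preserves the Bruhat order.
Filter the complex by the length of this minimum. The associated graded complex
is a sum of complexes with basis $\{w,r_iw\}$, and these are acyclic by
(\ref{coef}).
\end{proof}

It remains to study $A_n=A_n(\ep^0)$. Its differential exchanges two values of
the same parity. So $A_n$ is a direct sum of subcomplexes, according to the
sequence $(w(1),\dots,w(n))$ modulo $2$. If two consecutive terms of this
sequence are equal, the summand is acyclic, by the last proof with $wr_i$ in
place of $r_iw$. Two summands remain: $P_n$, where $w(i)\equiv i$ for all $i$,
and $P'_n$, where $w(i)\not\equiv i$ for all $i$. The second is zero for odd $n$.

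In the decomposition (\ref{grading}) the basis element $w$ belongs to the index
$z(w)\in M$ defined by $\dot w=\ep^0\dot w(\ep^0)^{-1}z(w)$. Suppose that $w$
preserves parity. Let $V$ be the span of the standard basis vectors of even
index. In the Clifford algebra, $\dot w$ is a product of unit vectors of $V$ and
of $V^\perp$. It follows that
\[
z(w)=\det(\dot w|_V)\in\{\pm1\}.
\]
We call this the \emph{sign grading}. In Poincar\'e series we record it by a
variable $\zeta$ with $\zeta^2=1$.

\begin{prop}\label{series}
For $n\geq1$ the Poincar\'e polynomial of $H^*(P_n)$ is
\[
\prod_{1\leq i<n/2}(1+\zeta^it^{4i-1}),
\]
and the restriction $H^*(P_{n+1})\to H^*(P_n)$ is onto. For even $n$ we have
$H^h(P'_n)\cong H^{h-n+1}(P_{n-1})$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Filter $A_n$ by the
position $a=w^{-1}(n)$, which is monotone for the Bruhat order. Write
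$w=w'r_{n-1}\cdots r_a$ with $w'\in S_{n-1}$, and use reduced words of this form.
Then each graded piece is a copy of $A_{n-1}$, raised in degree by $n-a$.

The part of the differential between the positions $a+1$ and $a$ relates only
$wr_a$ and $w$. Its coefficient is $\pm1$ if $w'(a)\equiv n$, and $0$ otherwise.
So it is an isomorphism on $P_{n-1}$ when $a\equiv n$ and on $P'_{n-1}$ when
$a\not\equiv n$, and it is zero in the other cases. The second page of the
spectral sequence therefore consists of two terms:
\begin{itemize}
\item $H^*(P_{n-1})$ at $a=n$, which lies in $P_n$;
\item a term at $a=1$, raised in degree by $n-1$. For even $n$ it is
$H^*(P_{n-1})$ and lies in $P'_n$. For odd $n$ it is $H^*(P'_{n-1})$ and lies in
$P_n$.
\end{itemize}
By induction the total dimension of this page is $2^{\lfloor n/2\rfloor}$.

To see that there are no more differentials we compare with $\F$. The
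antiautomorphism $g\mapsto\ep^0g^{-1}(\ep^0)^{-1}$ of $K$ fixes each $\psi_i(t)$.
It carries the cube of $w$ to the cube of $w^{-1}$ by reversing the coordinates.
Hence $[w:w']=[w^{-1}:w'^{-1}]$, up to a change of orientations. Now compare
(\ref{coef}) with Proposition \ref{rsm}(3). Under $w\mapsto w^{-1}$, the complex
$A_n$ taken over $\Z$ becomes the cellular cochain complex of $\F$ with its
differential divided by $2$. Consequently
\[
\dim_kH^*(A_n)\geq\dim H^*(\F;\mathbb Q)
=\dim H^*(\mathrm{SO}(n);\mathbb Q)=2^{\lfloor n/2\rfloor}.
\]
The first equality holds because translations of a connected group act trivially
on its cohomology. So the spectral sequence degenerates.

It remains to find the degree and sign of the term at $a=1$ for $n=2i+1$. It is a
copy of $H^*(P_{n-2})$, carried by the permutations $w'v$ with $w'\in S_{n-2}$
and $v=(n,n-1,1,\dots,n-2)$ in one-line notation. We have $\ell(v)=4i-1$. The
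matrix $\dot v$ sends $e_1$ to $e_n$, $e_2$ to $-e_{n-1}$, and $e_j$ to $e_{j-2}$
for $j>2$. Thus $\det(\dot v|_V)=(-1)^i$.
\end{proof}

\noindent\textbf{Remark:} The total dimension of $H^*(A_n)$ also follows from the
fact that the torsion in $H^*(\F;\Z)$ has order two (see
Hudson--Matszangosz--Wendt \cite{HMW}). We need in addition the sign grading and
the restriction maps.

\subsection{Illustration}

For $n=3$ the differential exchanges the values $1$ and $3$. It pairs $132$ with
$312$, and $213$ with $231$. These two pairs correspond to the two coefficients
$\pm2$ in the cellular complex of $\F$. What remains is $P_3$, with basis $123$
and $321$ and polynomial $1+\zeta t^3$.

\subsection{The algebra of extensions}

Let $\cE_n$ be the differential graded algebra of derived endomorphisms of
$\bF_{\ep^0}$, graded also by $M$ as in (\ref{grading}). Its cohomology is
$E_n=\Ext^*_\F(\bF_{\ep^0},\bF_{\ep^0})\cong H^*(A_n)$. By Proposition
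\ref{series}, $E_n^0=k$ and $E_n^1=0$. Together with Lemma \ref{orth} and
$H^1(K;k)=0$, this gives for basic sheaves
\begin{equation}\label{simple}
\Hom(\cG,\cG)=k,\qquad\Hom(\cG,\cG')=0\ \text{ if }\cG\neq\cG',\qquad
\Ext^1(\cG,\cG')=0\ \text{ always}.
\end{equation}
Define integers $q_h^{\pm}$ and $q_h=q_h^++q_h^-$ by
\begin{equation}\label{qh}
\sum_h(q_h^++\zeta q_h^-)\,t^h=\prod_{i\geq1}\frac1{1-\zeta^it^{4i-2}} .
\end{equation}
By Euler's identity, $\sum_hq_ht^h=\prod_{i\geq1}(1+t^{2i})$.

\begin{prop}\label{tor}
In total degree $h<n-4$, the space $\Tor^{\cE_n}(k,k)$ has dimension $q_h^+$ at
the index $1\in M$, dimension $q_h^-$ at the index $-1$, and is zero at the other
indices.
\end{prop}

\begin{proof}
The product of the flag manifolds of $\R^a$ and $\R^b$ embeds in that of
$\R^{a+b}$. The sheaf $\bF_1$ restricts to $\bF_1\boxtimes\bF_1$. Indeed, matching
the canonical generators of the stalks also matches the local sections $u\chi$
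with $u$ block diagonal, and these generate both sheaves. The same holds for
$\bF_{\ep^0}$. We obtain algebra homomorphisms
\[
\Delta_{a,b}:E_{a+b}\to E_a\otimes E_b ,
\]
which correspond under Lemma \ref{duality} to restriction of cochains. By
Proposition \ref{series}, the component $E_{a+b}\to E_a$ is bijective in degrees
less than $a-1$. By the symmetry $i\mapsto a+b-i$ of the simple roots, the
component $E_{a+b}\to E_b$ is bijective in degrees less than $b-1$.

Let $E=\varprojlim E_n$. It has Poincar\'e series
$\prod_{i\geq1}(1+\zeta^it^{4i-1})$. Take $a$ large, and identify both factors in
the target of $\Delta_{a,a}$ with its source by the two components. This gives,
up to any prescribed degree, an algebra homomorphism $E\to E\otimes E$ that has
the augmentation as a two-sided counit and respects the sign grading. Since $k$
is finite, there are only finitely many such truncated maps for each degree. By
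K\"onig's lemma there is one defined in all degrees.

As in Browder \cite{Bro}, filter $E$ by the powers of its augmentation ideal. The
algebra $\gr E$ is generated by primitive elements, so it is a coassociative Hopf
algebra. By Milnor--Moore \cite[Section 6]{MM} it is the restricted enveloping
algebra of its space $L$ of primitives. By the Poincar\'e--Birkhoff--Witt theorem
the Poincar\'e series of $\gr E$ determines that of $L$, one degree at a time.
Hence $L$ has a basis with one element of degree $4i-1$ and sign $(-1)^i$ for
each $i\geq1$. These degrees are odd, so all brackets and squares vanish in $L$.
Thus $\gr E$ is an exterior algebra.

It follows that $\Tor^{\gr E}(k,k)$ has the Poincar\'e series (\ref{qh}). It is
concentrated in even total degrees, so the spectral sequence converging from it
to $\Tor^E(k,k)$ degenerates. The bar complex shows that $\Tor^{E_n}(k,k)$ agrees
with $\Tor^E(k,k)$ in total degrees less than $n-3$. By parity again, the
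Eilenberg--Moore spectral sequence from $\Tor^{E_n}(k,k)$ to $\Tor^{\cE_n}(k,k)$
degenerates in the stated range.
\end{proof}

\section{Homology of the intersections}\label{sechom}

From now on $n\geq10$. We show first that the basic sheaves account for all of
$H_0$. We then deduce that they account for all the homology in low degrees.

\subsection{Connected components}

For $\cQ\in\D$ consider the natural morphism
\[
\cQ\to\cP(\cQ)=\bigoplus_{\cG\text{ basic}}\Hom(\cQ,\cG)^*\otimes\cG .
\]
This construction commutes with each $T_i$, because $T_i$ is an equivalence that
permutes the basic sheaves.

\begin{prop}\label{degzero}
Let $\cJ$ be a finite direct sum of sheaves $k_C$ with $C$ open. The map
$\sH_0(T^a\cJ)\to\sH_0(\cP(T^a\cJ))$ is onto for $a\geq3$ and bijective for
$a=5$.
\end{prop}

\begin{proof}
Left translations by $M$ commute with $T$ and permute the basic sheaves, so we
may take $\cJ=k_C$ with $C=C_{w_0}$. By Lemma \ref{permute}, $\cP(k_C)$ is the
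sum of $k_K$ and of $2^{n-1}$ thin sheaves $\cF$ with distinct labels. The target
of our map thus has $2^n$ basis vectors coming from $k_K$, one for each open
cell, and one basis vector for each $\cF$.

Let $C'$ be an open cell. An element of $H^0$ of the stalk of $\cQ$ on $C'$ is
the same as a morphism $k_{C'}\to\cQ$. For $\delta\in\{0,1\}$, the inclusion
$k_{C'm_i^\delta}\to T_ik_{C'}$ of Lemma \ref{cells} therefore defines a natural
map from this group to $H^0$ of the stalk of $T_i\cQ$ on $C'm_i^\delta$. For
$\cQ=k_K$ both maps are bijective. Let $\cQ$ be thin, nonzero on $C'$, with label
$\lambda$. Restrict to a circle and use that an inclusion of open intervals is an
isomorphism on $H^1_c$. We find that exactly one of the two maps is nonzero,
namely
\begin{equation}\label{rule}
\delta=1\ \text{ if }\alpha_i(\lambda)=-1,\qquad
\delta=0\ \text{ if }\alpha_i(\lambda)=1 .
\end{equation}

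Write $\bc^a=(i_1,\dots,i_\ell)$. Composing these maps, each
$\delta\in\{0,1\}^\ell$ gives a class $e_\delta\in\sH_0(T^ak_C)$ on the cell
$Cm^\delta$, where $m^\delta=m_{i_1}^{\delta_1}\cdots m_{i_\ell}^{\delta_\ell}$.
Its component in $k_K$ is nonzero. Its component in $T^a\cF$ is nonzero for
exactly one sequence $\delta(\cF)$, which is obtained by following (\ref{rule})
and replacing $\lambda$ by $\lambda m_i^\delta$ at each step. The sequence
$\delta(\cF)$ determines the label of $\cF$, since all letters occur. So the
sequences $\delta(\cF)$ are distinct. For surjectivity it is now enough to write
each $z\in M$ as $m^\delta$ with $\delta$ different from all the $\delta(\cF)$.

In the first two copies of $\bc$, put $\delta_j=1$ either just at the two letters
$1$, or just at the two letters $1$ and the two letters $5$. The products are
$m_1^2=-1$ and $(m_1m_5)^2=1$. In both cases $\delta_j=0$ at both letters $2$,
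although $\alpha_2(\lambda)$ changes sign between them. This violates
(\ref{rule}) for every label. In the third copy of $\bc$ we can produce any
element of $M/\{\pm1\}$. Completing with zeros we obtain every $z\in M$.

For $a=5$ the source has dimension $3\cdot2^{n-1}$, by (\ref{stalk}) and the
example after Proposition \ref{ssvz}. This is also the dimension of the target.
\end{proof}

\subsection{A vanishing result}

\begin{prop}\label{vanishing}
Let $h\in\Z$ and $\cQ\in\D_{2h}$. Suppose that $\Hom(\cQ,\cG[h])=0$ for all basic
sheaves $\cG$. Then $T^6\cQ\in\D_{2h+2}$.
\end{prop}

\begin{proof}
After a shift we may assume that $h=0$. The open cells are contractible. Hence
there are a sum $\cJ_0$ of sheaves $k_C$, with $C$ open, and a morphism
$\cJ_0\to\cQ$ that is bijective on $\sH_0$. Its cone lies in $\D_0$ and has
$\sH_0=0$. Applying Lemma \ref{weights} twice, we get a triangle
\begin{equation}\label{tri}
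T^2\cJ_0\to T^2\cQ\to\cQ'\to,\qquad\cQ'\in\D_2 .
\end{equation}
In the same way there are a second such sum $\cJ_1$ and a triangle
\[
\cJ_1[1]\to\cQ'\to\cQ''\to,\qquad T^2\cQ''\in\D_4 .
\]
Let $\varphi$ be the composition $\cJ_1\to\cQ'[-1]\to T^2\cJ_0$. For a basic
sheaf $\cG$ it induces
\[
\Hom(T^2\cJ_0,\cG)\to\Hom(\cQ',\cG[1])\to\Hom(\cJ_1,\cG).
\]
The first map is injective, because $\Hom(T^2\cQ,\cG)=0$ by hypothesis. The
second is injective, because
$\Hom(\cQ'',\cG[1])=\Hom(T^2\cQ'',T^2\cG[1])=0$ by Lemma \ref{homweight}.
Therefore $\cP(\varphi)$ is a split epimorphism, and so is $\cP(T^3\varphi)$.

Consider the commutative square induced by $T^3\varphi$:
\[
\begin{array}{ccc}
\sH_0(T^3\cJ_1)&\longrightarrow&\sH_0(T^5\cJ_0)\\
\downarrow&&\downarrow\\
\sH_0(\cP(T^3\cJ_1))&\longrightarrow&\sH_0(\cP(T^5\cJ_0)).
\end{array}
\]
The bottom map is onto. By Proposition \ref{degzero} the left map is onto and
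the right map is bijective. So the top map is onto.

Now apply $T^3$ to (\ref{tri}). The map $\sH_0(T^5\cJ_0)\to\sH_0(T^5\cQ)$ is onto,
since $T^3\cQ'\in\D_2$. It vanishes on the image of $T^3\varphi$. Hence
$\sH_0(T^5\cQ)=0$. By Lemma \ref{weights} a piece of weight $0$ of $T^5\cQ$ would
lie on an open cell, so there is none. Thus $T^5\cQ\in\D_1$, and the same lemma
gives $T^6\cQ\in\D_2$.
\end{proof}

\subsection{The stable range}

Let $d\geq0$ and $n\geq12(d+2)$. Let $\bi$ be a word that contains $\bc^{6(d+2)}$
as a block of consecutive letters. Put $\cK=T_\bi k_{C_{w_0}}$. We compute the
groups (\ref{stalk}) for $h\leq d$.

\subsubsection*{Step 1: Approximation by basic sheaves}

Start with $\cQ_0=k_{C_{w_0}}$. For $h=0,\dots,d$ put $\cP_h=\cP(\cQ_h[-h])$ and
define $\cQ_{h+1}$ by the triangle
\[
\cQ_{h+1}\to\cQ_h\to\cP_h[h]\to .
\]
We claim that $\Hom(\cQ_h,\cG[j])=0$ for $j<h$ and $\cG$ basic. This is clear for
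$h=0$. If it holds for $h$, then by (\ref{simple}) the map
$\Hom(\cP_h[h],\cG[j])\to\Hom(\cQ_h,\cG[j])$ is bijective for $j\leq h$, and its
source is zero for $j=h+1$. The long exact sequence gives the claim for $h+1$.

The complex $\cQ_{d+1}$ is an iterated extension of $\cQ_0$ and the
$\cP_h[h-1]$, so it lies in $\D_{-2}$. The functors $T_i$ preserve both this
property and the claim. Apply Proposition \ref{vanishing} for
$h=-1,0,\dots,d$ along the block $\bc^{6(d+2)}$, and Lemma \ref{weights} for the
letters after it. We get $T_\bi\cQ_{d+1}\in\D_{2d+2}$.

Let $\cR$ be the cone of $\cQ_{d+1}\to\cQ_0$. Its only cohomology sheaves are
$H^{-h}(\cR)=\cP_h$, for $0\leq h\leq d$. We have shown that $\cK\to T_\bi\cR$ is
bijective on $\sH_h$ for $h\leq d$. That is,
\begin{equation}\label{approx}
H_h(X_{\bi,z};k)\cong(T_\bi\cP_h)_{\dot w_0z},\qquad h\leq d .
\end{equation}

\subsubsection*{Step 2: The thin summands}

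Let $\cF$ be one of the $2^{n-1}$ thin sheaves that are nonzero on $C_{w_0}$. Let
$\cE$ be the derived endomorphism algebra of $\bF$. Conjugation identifies it
with $\cE_n$, and fixes the indices $\pm1\in M$. The functor
$\mathsf N(\cQ)=R\Hom_\F(\overline\cQ,\bF)$ takes values in $M$-graded
$\cE$-modules.

The cohomology of $\mathsf N(\cQ_0)$ is $k$, in degree $0$. That of
$\mathsf N(\cQ_{d+1})$ lies in degrees greater than $d$. Since $H^0(\cE)=k$ and
$H^1(\cE)=0$, the bar construction shows that
$k\otimes^L_\cE\mathsf N(\cQ_{d+1})$ also has its cohomology in degrees greater
than $d$. So $k\otimes^L_\cE\mathsf N(\cR)$ computes $\Tor^\cE(k,k)$ in degrees at
most $d$.

On the other hand, by Lemma \ref{orth} the module $\mathsf N(\cP_h[h])$ is free,
with one generator of degree $h$ for each summand of $\cP_h$ in the family of
$\cF$. The module $\mathsf N(\cR)$ is built by attaching these free modules in
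order of increasing $h$. After tensoring with $k$ the attaching maps vanish for
reasons of degree. By Proposition \ref{tor}, the part of $\cP_h$ in the family of
$\cF$ therefore consists of $q_h^+$ copies of $\cF$ and $q_h^-$ copies of its
translate by $-1$.

Let $\nu(z)$ be the number of these sheaves $\cF$ for which
$T_\bi\cF\cong\cF z$. The thin summands contribute
$\nu(z)q_h^++\nu(-z)q_h^-$ to the dimension of (\ref{approx}). Put
$w=r_{i_1}\cdots r_{i_\ell}$. By Lemma \ref{permute}, if $\cF$ has label $\lambda$
and $T_\bi\cF\cong\cF z$, then the image $\bar z$ of $z$ in $\mathrm{SO}(n)$ is
$\lambda w^{-1}\lambda w$. Each label occurs once, so
\begin{equation}\label{nu}
\nu(z)+\nu(-z)=\#\{\lambda\in\Sigma:\lambda w^{-1}\lambda w=\bar z\}.
\end{equation}

\subsubsection*{Step 3: The constant summands}

By Lemma \ref{orth}, $T_\bi\cR=\cR'\oplus\cR''$, where the cohomology sheaves of
$\cR'$ are constant and those of $\cR''$ are sums of thin sheaves. Let
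$\mathbf C$ be the class of complexes whose cohomology sheaves are constant and
lie in degrees $-d,\dots,0$. By the claim in Step 1, every morphism from $\cK$ to
an object of $\mathbf C$ factors uniquely through $\cR'$.

We give a second object with this property. Let $\tilde f$ be the path fibration
associated with $f_\bi$. Its total space is contractible. Since $K$ is simply
connected, $R^h\tilde f_*k$ is the constant sheaf $H^h(\Omega K;k)$. Put
\[
\mathcal S=\tau^{\leq d}R\tilde f_*k,\qquad
\mathcal W=R\mathcal{H}om(\mathcal S,k_K)\in\mathbf C .
\]
As $f_\bi$ is an oriented submersion, Verdier duality gives
$R\mathcal{H}om(\cK,k_K)=Rf_{\bi*}k$. So the natural map
$\mathcal S\to Rf_{\bi*}k$ transposes to a morphism $\cK\to\mathcal W$. On
$\Hom(-,k_K[j])$ this morphism induces
\[
H^j(K,\mathcal S)\to H^j\big(C_{w_0}\times(0,\pi)^\ell;k\big),
\]
which is bijective for $j\leq d$ and injective for $j=d+1$. Hence every morphism
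from $\cK$ to an object of $\mathbf C$ factors uniquely through $\mathcal W$. It
follows that $\cR'\cong\mathcal W$, compatibly with the maps from $\cK$.

The group $N$ permutes the arcs $g\psi_i((0,\pi))$, so it acts on the domain of
$f_\bi$ and makes $f_\bi$ equivariant. Thus $f_\bi$ is a trivial bundle over each
open cell. The stalk of $\cK\to\mathcal W$ at $\dot w_0z$ is then the map induced
in homology by $\sigma_z$. In other words, the projection of (\ref{approx}) onto
the constant summands is
\[
\sigma_{z*}:H_h(X_{\bi,z};k)\to H_h(\Omega K;k).
\]
By Bott \cite{Bott}, $H_*(\Omega K;\Z)$ is free, with Poincar\'e series
$\prod(1-t^{2e})^{-1}$ over the exponents $e$ of $K$. So its rank in degree
$h<n-2$ is $q_h$.

\medskip

The three steps give the following result.

\begin{teo}\label{main}
Let $d\geq0$ and $n\geq12(d+2)$. Let $\bi$ be a word that contains $\bc^{6(d+2)}$
as a block of consecutive letters, and let $z\in M$.
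\begin{enumerate}
\item $X_{\bi,z}$ has $1+\nu(z)$ connected components, where the integers
$\nu(z)\geq0$ satisfy (\ref{nu}).
\item For $h\leq d$ the group $H_h(X_{\bi,z};\Z)$ is free of rank
\[
q_h+\nu(z)\,q_h^++\nu(-z)\,q_h^- .
\]
Hence $H_h(X_\bi;\Z)$ is free of rank $3\cdot2^{n-1}q_h$.
\item For $h\leq d$ the map
$\sigma_{z*}:H_h(X_{\bi,z};\Z)\to H_h(\Omega\,\mathrm{Spin}(n);\Z)$ is onto. It is
bijective if $\nu(z)=\nu(-z)=0$.
\end{enumerate}
\end{teo}

\begin{proof}
We have proved these statements with coefficients in every finite prime field,
and $\nu$ does not depend on the field. The space $X_{\bi,z}$ is semialgebraic in
the coordinates $\cot t_j$, so its homology is finitely generated. In degrees
$h\leq d$ its Betti numbers modulo $p$ are the same for all $p$. By the universal
coefficient theorem there is no torsion in these degrees. Finally, a homomorphism
of finitely generated free abelian groups that is onto (or bijective) modulo
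every prime is onto (or bijective).
\end{proof}

\subsection{Two open cells}

We specialize to $w=w_0$, which has a reduced word beginning with
$\bc^{\lfloor n/2\rfloor}$. Write $X=\coprod X_z$ for the resulting
decomposition. The minors $\mu_j$ are positive on $C_{w_0}$. Hence on $X_z$ the
sign of $\mu_j(L)$ is $\bar z_1\cdots\bar z_j$. So the sets $X_z\cup X_{-z}$ are
the parts of $X$ with prescribed signs of $\mu_1,\dots,\mu_{n-1}$.

\begin{coro}\label{open}
Let $d\geq0$ and $n\geq12(d+2)$.
\begin{enumerate}
\item In degrees at most $d$ the integral homology of $X$ is free and vanishes in
odd degrees. Its rank in degree $2j$ is $3\cdot2^{n-1}$ times the number of
partitions of $j$ into distinct parts.
\item If $\mu_j\mu_{n-j}<0$ on $X_z$ for some $j$, then $X_z$ is connected and
$\sigma_z:X_z\to\Omega\,\mathrm{Spin}(n)$ is an isomorphism on integral homology
in degrees at most $d$.
\item For the remaining $2^{\lfloor n/2\rfloor+1}$ elements $z\in M$, the rank of
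$H_h(X_z\cup X_{-z};\Z)$ is $(2+2^{\lceil n/2\rceil-1})\,q_h$ for $h\leq d$.
\item For $n\geq48$, the only contractible components of $X$ are the $2^{n-1}$
sets $\ep U_{w_0}\ep^{-1}$, $\ep\in\Sigma$. Each $X_z$ contains exactly one other
component.
\end{enumerate}
\end{coro}

\begin{proof}
Item (1) is Theorem \ref{main}(2). The map $\lambda\mapsto\lambda w_0\lambda w_0$
is a homomorphism from $\Sigma$ onto the group of diagonal matrices
$\bar z\in\mathrm{SO}(n)$ with $\bar z_i=\bar z_{n+1-i}$ for all $i$. This group
has order $2^{\lfloor n/2\rfloor}$, so the kernel has order
$2^{\lceil n/2\rceil-1}$. Its elements correspond to the sign patterns with
$\mu_j\mu_{n-j}>0$ for all $j$. Items (2) and (3) now follow from (\ref{nu}) and
Theorem \ref{main}.

By Proposition \ref{lus}, the sets $\ep U_{w_0}\ep^{-1}$ are contractible
components of $X$. They are distinguished by the signs of the entries just below
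the diagonal. There remain $2^n$ components. For $n\geq48$ each of the $2^n$ sets
$X_z$ has $H_2\neq0$, so it contains a noncontractible component. This proves
(4).
\end{proof}

\noindent\textbf{Remark:} By item (4), the homology of $X_z$ in positive degrees
is carried by a single component. Theorem \ref{main}(2) therefore gives the
homology of every component of $X$ in the stable range, and $\nu(z)$ is the
number of sets $\ep U_{w_0}\ep^{-1}$ contained in $X_z$. We have not tried to
optimize the constant $12$.

\end{document}
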